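\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\title[Band moves for immersed surfaces]{Band moves for immersed surfaces via general position in 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes, Kim and Miller showed that a self-transverse immersed surface in a closed oriented 4--manifold has a singular banded unlink diagram, unique up to singular band moves. We give a simpler proof. The diagram is assembled level by level, from the top and from the bottom, and one general position lemma for graphs in a 3--manifold controls the choices made along the way. Each double point is stored in a small ball, which removes most of the case analysis. The embedded case is not assumed.
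\end{abstract}

\maketitle

\section{Introduction}

A generic surface in a 4--manifold has double points, and often they cannot be removed. A method of drawing surfaces should therefore allow double points, and it should come with a complete list of moves. For embedded surfaces in $S^4$, banded unlinks give such a calculus, by work of Swenton \cite{Sw} and Kearton--Kurlin \cite{KK}. Hughes, Kim and Miller extended it to embedded surfaces in any closed oriented 4--manifold \cite{HKM20}, and then to immersed surfaces \cite{HKM25}. Diagrams of immersed surfaces in $\R^4$ are also studied in \cite{KKKL,Jab}.

In this paper we reprove the main theorem of \cite{HKM25}. Throughout, $X$ is a smooth, closed, connected, oriented 4--manifold. Surfaces are closed, immersed and self-transverse, and may be disconnected or non-orientable. Isotopies are ambient, and diffeomorphisms of $X$ preserve orientation.

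\begin{maintheorem}
Let $h$ be a self-indexing Morse function on $X$ with one critical point of index $0$, and let $\nabla h$ be a gradient-like vector field. Every surface $\Sigma\subset X$ has a singular banded unlink diagram $\D(\Sigma)$ with respect to $(h,\nabla h)$, unique up to singular band moves. Moreover:
\begin{enumerate}
\item Diagrams for $\Sigma$ and $\Sigma'$, possibly with respect to different Morse functions, are related by singular band moves and Kirby moves if and only if $(X,\Sigma)\cong(X,\Sigma')$.
\item Diagrams for $\Sigma$ and $\Sigma'$ with respect to the same $(h,\nabla h)$ are related by singular band moves if and only if $\Sigma$ and $\Sigma'$ are isotopic.
\end{enumerate}
\end{maintheorem}

The proof in \cite{HKM25} (we compare with the arXiv version of August 2021) attaches ascending and descending manifolds in $X$ to the saddles and double points of $\Sigma$, and lists the ways in which they degenerate during an isotopy. There are thirteen cases. Five of them produce further moves, which have to be derived from the given ones by sequences of pictures. We need neither these manifolds nor these five moves, for the following reasons.
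\begin{itemize}
\item[$\circ$] We carry a partial diagram, taken up to moves, through the levels of $h$. At each step it has to be pushed off a graph in a 3--manifold. Two ways of doing this differ by crossings of arcs, and each crossing is one of the given moves.
\item[$\circ$] A double point enters the partial diagram as a small ball and two bands. For general position a ball is a point, so only bands ever cross anything.
\item[$\circ$] One partial diagram descends from the top of $X$, another rises from the bottom, and they meet at level $2$. The 1-- and 3--handles then obstruct them only in points, and the Kirby diagram never moves.
\end{itemize}
The only degeneration of an isotopy that remains to be examined is a birth or death.

Several ingredients are borrowed. Accumulating bands while following the cross-sections is the method of Kearton--Kurlin \cite[Proposition 2.6]{KK} for embedded surfaces in $\R^4$. Our picture of a double point is the $\star$ move of \cite{HKM25}, and is close to the use of Hopf links in \cite{KKKL}. Assigning maps to elementary cobordisms and checking commutation and cancellation is the usual way to build a TQFT; see \cite{Ju}. We use no result of these papers or of \cite{Sw,HKM20}. Besides transversality and the local normal forms of Morse theory, we quote the uniqueness of trivial disk systems and, for part (i), the standard theorems behind Kirby calculus.

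\subsection*{Organization}
\begin{itemize}
\item[$\circ$] In \textbf{Section~\ref{sec:diagrams}} we recall diagrams and moves. We check that diagrams exist and that the moves preserve the surface.
\item[$\circ$] In \textbf{Section~\ref{sec:sweep}} we prove uniqueness. The general position lemma is in \textbf{Section~\ref{sec:roofs}}, the construction is in \textbf{Sections~\ref{sec:models}} and \textbf{\ref{sec:construction}}, and the theorem follows in \textbf{Section~\ref{sec:conclusion}}.
\end{itemize}

\section{Singular banded unlink diagrams}\label{sec:diagrams}

\subsection{Marked singular links and bands}

A \emph{marked singular link} $L$ in a 3--manifold is an immersed union of circles with finitely many non-tangential double points, its \emph{vertices}. The strands at a vertex can be pulled apart in two ways, and the marking calls one way positive and the other negative. This gives links $L^+$ and $L^-$. In each of them, a vertex leaves a short \emph{connecting arc} between the separated strands.

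A \emph{band} $b$ for $L$ is an embedded square that misses the vertices and meets $L$ in two opposite sides, its \emph{feet}. Its \emph{core} joins the midpoints of the feet. Replacing the feet by the other two sides gives $L_b$. The same square is a band for $L_b$, the \emph{dual band} $b^*$. Thus $b^{**}=b$ and $(L_b)_{b^*}=L$. We use the same notation for families of disjoint bands.

\subsection{Diagrams and their surfaces}

Fix $(h,\nabla h)$, and put $M_t=h^{-1}(t)$, $M=M_{3/2}$ and $M'=M_{5/2}$. Let $\Lambda\subset M$ be the attaching link of the 2--handles and $\Lambda'\subset M'$ their belt link. Let $N$ be $M_2$ with the critical points removed. The flow of $\nabla h$ gives identifications
\[
M\setminus\Lambda\;=\;N\;=\;M'\setminus\Lambda'.
\]
Presenting $M$ as $0$--surgery on a dotted unlink turns $\Lambda$ into a Kirby diagram.

\begin{definition}
A \emph{singular banded unlink diagram}, or \emph{diagram}, is a marked singular link $L\subset N$ with a family $B$ of disjoint bands in $N$, such that $L^-$ is an unlink in $M$ and $L^+_B$ is an unlink in $M'$.
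\end{definition}

The \emph{realizing surface} $\Sigma(\D)$ of $\D=(L,B)$ begins with disjoint disks in $M$ bounded by $L^-$ and continues upward along the flow. On the way, the strands pass through each other at each vertex, and a saddle is attached along each band. The surface ends with disjoint disks in $M'$ bounded by $L^+_B$. Since the bands and vertices are disjoint and lie in $N$, they can be placed at any heights between $3/2$ and $5/2$, in any order, without changing the isotopy class. The choice of disks does not matter either, by the following fact.

\begin{theorem}[{\cite{Li}, \cite[Section 2]{MZ}}]\label{thm:disks}
An unlink in the boundary of $\natural^k(S^1\times B^3)$ bounds a unique system of boundary-parallel disks, up to isotopy fixing the unlink.
\end{theorem}

We call $\D$ a \emph{diagram for} $\Sigma$ if $\Sigma(\D)$ is isotopic to $\Sigma$. Existence follows from the classical normal form argument \cite{KSS}.

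\begin{lemma}\label{lem:exist}
Every surface has a diagram.
\end{lemma}

\begin{proof}
Generically $\Sigma$ misses the descending manifolds of the critical points of index at most $1$ and the ascending manifolds of those of index at least $3$. So the flow moves $\Sigma$ between $M$ and $M'$. After a perturbation, $h|_\Sigma$ is Morse, and the flow line descending from each minimum or ascending from each maximum misses the rest of $\Sigma$ and the critical points of $h$. Pull the extrema along these lines to $M$ and $M'$.

Each saddle or double point is now described by a band or a connecting arc in its level, and can be raised or lowered by carrying this along with the cross-section. Bring them to level $2$ one at a time, nearest first. Arcs in a 3--manifold are generically disjoint, so each can be isotoped on the way to miss $\Lambda$, $\Lambda'$ and those that have already arrived. Above and below level $2$, the surface is then the trace of an isotopy of a link, ending in disks. A level-preserving isotopy makes these traces vertical.
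\end{proof}

\subsection{Singular band moves}

Let $\alpha$ be an arc with ends on a link $K$, and let $\alpha'$ be another such arc or a circle disjoint from $K$. A \emph{crossing} of $\alpha$ with $\alpha'$ is an isotopy of $\alpha$, with its ends sliding on $K$, during which it passes once through $\alpha'$. Either the two meet at interior points, or an end of one passes an end of the other along $K$. Up to an isotopy supported near the crossing, it makes no difference which of the two moves. When $\alpha$ is the core of a band, the band is carried along.

\begin{definition}\label{def:moves}
The \emph{singular band moves} are the following and their inverses.
\begin{itemize}
\item[$\circ$] Isotopy in $N$. In a Kirby diagram this includes slides over dotted circles.
\item[$\circ$] The \emph{cup}, which adds a small unknot beside a strand and a flat band joining the two.
\item[$\circ$] The \emph{cap}, which adds a small flat band cutting an unknot off a strand.
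\item[$\circ$] The crossings in the table, performed away from the rest of the diagram. Here $b\ne c$ are bands, each standing for its core, and $a$ is a connecting arc.
\end{itemize}
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
crossing of & in & at interior points & at the ends\\\hline
$b$ with $c^*$ & $(N,L_c)$ & band swim & band slide\\
$b$ with $a$ & $(N,L^+)$ & intersection/band swim & intersection/band pass\\
$b$ with $\Lambda'$ & $(M',L)$ & 2--handle/band slide & \\
$b^*$ with $\Lambda$ & $(M,L_b)$ & 2--handle/band swim & \\
$b^*$ with $a$ & $(N,L^-_b)$ & & intersection/band slide
\end{tabular}
\end{center}
\end{definition}

These are the moves of \cite{HKM25}, stated in words. The core of $c^*$ runs across $c$, so in the first row either $b$ passes lengthwise through $c$, or a foot of $b$ travels along an edge of $c$. In the second row a band passes through a vertex, or its foot passes a vertex. In the third a band slides over a 2--handle, and in the fourth an attaching circle passes lengthwise through a band. In the last a vertex slides over a band.

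\begin{lemma}\label{lem:sound}
Singular band moves take diagrams to diagrams and preserve the isotopy class of the realizing surface.
\end{lemma}

\begin{proof}
The moves change $L^-\subset M$ and $L^+_B\subset M'$ only by isotopy and by split unknots. An isotopy in $N$ extends to $X$. A cup or cap adds a cancelling extremum and saddle.

Place $b$ above level $2$ and above all other bands and vertices. Any isotopy of $b$ in $(M',L^+_{B\setminus b})$ then gives an isotopy of the surface, the upper disks being carried along. This covers the first three rows. If instead $b$ is lowest and below level $2$, the same holds for any isotopy of $b^*$ in $(M,L^-_b)$. This covers the last two.
\end{proof}

\section{Sweeping out a diagram}\label{sec:sweep}

\subsection{Roofs and floors}\label{sec:roofs}

A roof records the part of a surface above a level, after its minima, saddles and double points have been pushed down to that level. Let $K$ be a link, possibly empty, in a closed 3--manifold $Y$.

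\begin{definition}
A \emph{roof} on $(Y,K)$ is a triple $R=(\beta,U,B)$, where
\begin{itemize}
\item[$\circ$] $\beta$ is a finite union of disjoint balls in $Y\setminus K$;
\item[$\circ$] $U$ is a marked singular link in the interior of $\beta$, with $U^-$ an unlink in $\beta$;
\item[$\circ$] $B$ is a family of disjoint bands for $K\cup U$, which may run in and out of $\beta$.
\end{itemize}
Its \emph{top} is the link $\tau(R)=(K\cup U)^+_B$. \emph{Equivalence} of roofs is generated by:
\begin{enumerate}[(a)]
\item isotopy of $Y$ preserving $K$ as a set;
\item replacing $\beta$ by a union of disjoint balls in $Y\setminus K$ that contains it;
\item cups, caps, and the moves in the first two rows of the table, applied to $(K\cup U,B)$. The new circle of a cup lies in $\beta$ or in a new small ball.
\end{enumerate}
\end{definition}

By (b) and its inverse, $\beta$ can be isotoped in $Y\setminus K$ with $U$ and $B$ held fixed, as long as it contains $U$.

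Make the cores of the bands transverse to $\partial\beta$, and define a graph $\Gamma(R)$ as follows. Its vertices are the centers of the balls and the ends of the cores on $K$. Its edges are the segments of the cores outside $\beta$, prolonged radially to the centers. Narrowing the bands and shrinking the balls is an isotopy of $(Y,K)$ that moves $R$ into an arbitrarily small neighborhood of $\Gamma(R)$. We call this \emph{contracting} $R$.

Let $G\subset Y$ be a finite graph that meets $K$ only in vertices of valence one; isolated points and circles are allowed. Fix a regular neighborhood $\nu(G)$ in $(Y,K)$ and a union $Z$ of disjoint balls, empty unless specified. Call $R$ \emph{clear} if $\beta\cup B$ misses $\nu(G)$ and each ball of $\beta$ lies inside or outside $Z$.

\begin{lemma}\label{lem:gp}
Every roof is isotopic to a clear one. Two equivalent clear roofs are related by a sequence of steps of the following kinds:
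\begin{enumerate}[(1)]
\item isotopies and moves \textup{(b)}, \textup{(c)} among clear roofs, away from $\nu(G)$;
\item crossings of the core of a band with an edge of $G$;
\item passages of a small ball of $\beta$ through $\partial Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We need not distinguish $G$ from $\nu(G)$, since a roof that misses $G$ can be pushed radially out of $\nu(G)$. Generically $\Gamma(R)$ misses $G$ and the centers miss $\partial Z$. Contracting $R$ then makes it clear. Note also that a clear roof stays clear while it is contracted.

Suppose an isotopy of $(Y,K)$ carries one clear roof $R$ to another. Perturb it, fixing its ends, so that the motion of $\Gamma(R)$ is generic. Because $Y$ is three-dimensional, the centers never meet $G$, and the edges meet $G$ at finitely many times, each time in a crossing. The centers pass through $\partial Z$ finitely often. Applied to a sufficiently contracted copy of $R$, the isotopy is a sequence of steps (1)--(3).

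Finally, consider a move (b) or (c). After an isotopy, the move and both roofs lie in a regular neighborhood of a graph. For (b), take the graph of the roof with the larger balls. For a move inside $\beta$, such as any move at a vertex, take $\Gamma(R)$. For a cup or cap on $K$, add a point of $K$ to $\Gamma(R)$. For a band slide or swim, let the two cores touch. Put this neighborhood in clear position as in the first paragraph, and perform the move there. The isotopies before and after it are covered by the second paragraph.
\end{proof}

We use this lemma to combine roofs in two ways. First let $S=(\beta_S,U_S,B_S)$ be a roof on $(Y,K)$, and let $R=(\beta,U,B)$ be a roof on $(Y,\tau(S))$. Let $G$ consist of the cores of $B_S^*$ and the connecting arcs of $U_S^+$, so that $\nu(G)$ contains the bands and vertices of $S$. Let $Z=\beta_S$. Isotope $R$ to be clear. Then $U\cup U_S$ and $B\cup B_S$, together with $\beta_S$ and the balls of $\beta$ outside it, form a roof $R\cup S$ on $(Y,K)$. Its top is $\tau(R)$.

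\begin{lemma}\label{lem:stack}
For fixed $S$, the class of $R\cup S$ depends only on the class of $R$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:gp}. A step (1) is an equivalence of $R\cup S$. A step (2) is a move in the first or second row of the table. The ball systems before and after a step (3) have a common enlargement, obtained by swelling $\beta_S$ slightly.
\end{proof}

A \emph{floor} is a roof without vertices. It will record the part of a surface below a level. Let $K\subset N$, let $R=(\beta,U,B)$ be a roof on $(M',K)$, and let $F=(\gamma,V,C)$ be a floor on $(M,K)$. By Lemma~\ref{lem:gp} we can isotope them into $N$ so that $\beta\cup B$ misses $\gamma\cup C$. Put
\[
\D(R,F)=\big((K\cup U\cup V)_C,\;B\cup C^*\big).
\]

\begin{lemma}\label{lem:join}
If $\tau(R)\subset M'$ and $\tau(F)\subset M$ are unlinks, then $\D(R,F)$ is a diagram. Up to singular band moves, it depends only on the classes of $R$ and $F$.
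\end{lemma}

\begin{proof}
Its lower link is the split union of $\tau(F)$ and $U^-$. Its upper link is the split union of $\tau(R)$ and $V$. So it is a diagram.

Fix $F$ and vary $R$. Apply Lemma~\ref{lem:gp} in $(M',K)$ with $G=\Lambda'\cup\Gamma(F)$. Moves of $R$ are moves of the diagram. A crossing with $\Lambda'$ is a 2--handle/band slide. A crossing with $\Gamma(F)$ is a crossing of some $b\in B$ with some $c=(c^*)^*\in C$, so it is a band slide or swim.

Fix $R$ and vary $F$, now in $(M,K)$ with $G=\Lambda\cup\Gamma(R)$. A crossing with $\Lambda$ is a 2--handle/band swim, and crossings with $\Gamma(R)$ were just treated. The bands of $F$ enter the diagram through their duals, so a cup on $F$ becomes a cap and a cap becomes a cup. A slide or swim on $F$ is a crossing of $c$ with $d^*$, where $c,d\in C$. This is also a crossing of $d^*$ with $(c^*)^*$, hence a slide or swim of the diagram.

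Given two choices $(R_0,F_0)$ and $(R_1,F_1)$, contract $F_0$ and $F_1$ and take an isotopic copy $R$ of $R_0$ that misses both. Then pass from $\D(R_0,F_0)$ through $\D(R,F_0)$ and $\D(R,F_1)$ to $\D(R_1,F_1)$.
\end{proof}

\subsection{Local models}\label{sec:models}

Call $\Sigma$ a \emph{Morse surface} if it misses the critical points of $h$, the restriction of $h$ to it is Morse, and every double point lies above level $2$ and is a regular point of $h$ on both sheets. Its \emph{singular points} are its critical points and double points.

Let $E\subset\R^3$ be the ball of radius $2$. For each kind of singular point, fix a \emph{model} surface in $E\times[-1,1]$. It is vertical near the boundary, has one singular point, at height $0$, and runs from a tangle $T_-$ up to a tangle $T_+$. Except at a maximum, we also fix a \emph{local roof} $S$ on $T_-$ with top $T_+$.
\begin{itemize}
\item[$\circ$] \emph{Maximum.} $T_-$ is the unit circle in the plane $z=0$, and $T_+$ is empty.
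\item[$\circ$] \emph{Minimum.} $T_-$ is empty and $T_+$ is that circle. The roof $S$ is the circle inside a slightly larger ball.
\item[$\circ$] \emph{Saddle.} $T_-$ is two parallel arcs in the plane $z=0$, and $S$ is the flat band between them.
\item[$\circ$] \emph{Double point.} $T_-$ consists of the strands $\{y=0,\,z=1\}$ and $\{x=0,\,z=-1\}$. Take circles of radius $1/4$ in the planes $y=0$ and $x=0$, centered at $(0,0,1/4)$ and $(0,0,-1/4)$ respectively. Mark their common point so that the negative resolution leaves them unlinked. The roof $S$ consists of these circles, a ball around them, and two flat bands along the $z$--axis joining each circle to the strand in its plane. In the model, each strand sends out a finger and the fingers pass through each other, ending at $T_+=\tau(S)$.
\end{itemize}
We choose everything to be invariant under the following \emph{symmetries}: the sign changes of $x,y,z$ in the first three cases, and the sign changes of $x,y$ together with $(x,y,z)\mapsto(y,x,-z)$ in the last.

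A \emph{box} at a singular point $p$ is an embedding of $E\times[-1,1]$ in $X$ that misses the critical points of $h$, pulls $h$ back to $h(p)+\varepsilon t$ for some $\varepsilon>0$, and pulls $\Sigma$ back to the model.

\begin{lemma}\label{lem:box}
Boxes exist, can be shrunk through boxes towards $p$, and extend continuously to nearby surfaces. Any two boxes at $p$ are joined by a path of boxes, up to a symmetry.
\end{lemma}

\begin{proof}
The Morse lemma and the implicit function theorem, both with parameters, give coordinates $(x,y,z,t)$ with $t=h-h(p)$ in which $\Sigma$ is
\[
\{z=0,\ t=q(x,y)\}\qquad\text{or}\qquad\{y=0,\ z=-t\}\cup\{x=0,\ z=t\},
\]
where $q$ is $\pm(x^2+y^2)$ or $x^2-y^2$. Each form is identified with its model by a level-preserving diffeomorphism that respects the symmetries. So a box amounts to such a chart.

Charts shrink under the dilations with weights $(1,1,2,2)$ in the first case and $(1,1,1,1)$ in the second. Conjugating by these dilations deforms the transition map between two charts to its leading part. In the first case this is $(A(x,y),\,\lambda z+\mu(t-q),\,t)$, where $A$ is linear and preserves $q$, and $\lambda\neq0$. In the second it is a linear map preserving $t$ and the pair of planes. In both cases it deforms through such maps to a symmetry.
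\end{proof}

\subsection{The diagram of a Morse surface}\label{sec:construction}

Let $\Sigma$ be a Morse surface. Choose the following data.
\begin{itemize}
\item[$\circ$] Disjoint boxes at the singular points, with those at double points lying above level $2$.
\item[$\circ$] A \emph{jump level} in the interior of the height range of each box. These levels are distinct and are not integers.
\item[$\circ$] A vector field $w$ that equals $\nabla h$ near the critical points of $h$, satisfies $dh(w)>0$ elsewhere, is vertical in the boxes, and is tangent to $\Sigma$ outside them.
\end{itemize}
The conditions on $w$ are local and convex, so such fields exist and form a convex set. Let $K_t$ be $\Sigma\cap M_t$ with the part in each box replaced by $T_-$ if $t$ is below the jump level and by $T_+$ if $t$ is above it. Between jump levels, the flow of $w$ carries the links $K_t$ to one another.

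Start with the empty roof just below level $4$. Carry it down by the flow of $w$, as a roof on $(M_t,K_t)$, performing these operations on the way.
\begin{itemize}
\item[$\circ$] Just above level $3$, push the roof off the finitely many points that flow into critical points of $h$.
\item[$\circ$] At the jump of a maximum, push the roof off $E$. It is then a roof on the new link.
\item[$\circ$] At any other jump, replace the roof $R$ by $R\cup S$, where $S$ is the local roof.
\end{itemize}
The first two operations are well defined on equivalence classes by Lemma~\ref{lem:gp}, with $G$ a finite set. The third is well defined by Lemma~\ref{lem:stack}. The top of the roof remains an unlink: its spanning disks can be chosen to miss finitely many points, a maximum adds a split unknot, and the third operation does not change it.

Since $w=\nabla h$ near the critical points, the flow of $w$ identifies the levels just above and below $2$ with the fillings $M'$ and $M$ of $N$. So we arrive at a roof $R$ on $(M',K_2)$. The same construction for $4-h$ meets no double points, and gives a floor $F$ on $(M,K_2)$. Let $[\Sigma]$ be the class of $\D(R,F)$ up to singular band moves. By Lemma~\ref{lem:join}, it depends only on $\Sigma$ and the data.

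\begin{proposition}\label{prop:data}
The class $[\Sigma]$ is independent of the data, and is constant along any path of Morse surfaces.
\end{proposition}

\begin{proof}
First move a jump level within its box. If it passes another jump level, or level $1$ or $3$, two operations with disjoint supports change order. Choose the incoming roof or floor to be clear for both at once. The two orders then give the same result.

Suppose it passes level $2$. Let $K_-$ and $K_+$ be the links before and after the jump. Let $F$ be the floor on $K_-$ and $R$ the roof on $K_+$ that arrive there. For a saddle with band $b$, choose $R$ and $F$ to miss $b$ and each other. We must compare the pair $(R\cup b,F)$ on $K_-$ with the pair $(R,F\cup b^*)$ on $K_+$. Both give the link $(K_-\cup U\cup V)_C$ with the bands $B\cup\{b\}\cup C^*$. For a minimum, choose $F$ to miss $E$, and then $R$ to miss $F$ and be clear of the local roof. The two diagrams are again equal, since the new circle is merely counted as part of $U$ in one and as part of $K_+$ in the other. A maximum is symmetric.

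Now fix the jump levels and vary $\Sigma$, the boxes and $w$ continuously. Clearness and disjointness are open conditions. So for nearby values of the parameter we may use nearby roofs and floors at every stage, and the diagram changes by an isotopy in $N$. Thus $[\Sigma]$ is locally constant. By Lemma~\ref{lem:box} and convexity, data can be chosen continuously along a path of Morse surfaces, and any two choices for one surface are connected, up to symmetries. The symmetries do not affect the construction.
\end{proof}

\subsection{Conclusion: uniqueness of diagrams}\label{sec:conclusion}

\begin{proposition}\label{prop:invariant}
If $\Sigma_0$ and $\Sigma_1$ are isotopic Morse surfaces, then $[\Sigma_0]=[\Sigma_1]$.
\end{proposition}

\begin{proof}
Let $\Sigma_s$ be an isotopy. Generically the paths of the double points miss the descending manifolds of the critical points of index at most $2$, because $1+2<4$. Compose with the upward flow of $\nabla h$ for a time that is large except near $s=0,1$, where it falls to zero. The double points then stay above level $2$.

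Now perturb the path of immersions, fixing its ends. It is a condition of codimension two to meet a critical point of $h$, or to have a double point that is critical on a sheet, so neither occurs. Hence $\Sigma_s$ is a Morse surface except at finitely many births and deaths \cite{Ce}. By Proposition~\ref{prop:data}, it suffices to cross one of these, at time $s_0$ and at a point $p$ of non-integer height. In suitable coordinates near $p$, with $t=h$ up to a constant,
\[
\Sigma_s=\{z=0,\ t=x^3\pm(s-s_0)x\pm y^2\}.
\]

Choose a small cylinder $P$, a 3--ball times an interval of heights, around $p$. Take it to miss the other boxes, their jump levels and the integer levels, and so that $\Sigma_s$ meets its top and bottom in one arc each for $s$ near $s_0$. Choose the data to be continuous in $s$ outside $P$, with $w$ tangent to the side of $P$. Inside $P$, choose $w$ and the boxes to respect the hyperplane $z=0$.

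Suppose $p$ is above level $2$; otherwise use floors. Push the arriving roof off the top of $P$. On one side of $s_0$ it passes $P$ unchanged. On the other side it gains something that lies in $P$ and in the plane $z=0$. For a maximum and a saddle, this is a band that cuts a circle off the arc, which is a cap. For a saddle and a minimum, it is a circle in a ball together with a band joining it to the arc, which is a cup. The two roofs are therefore equivalent below $P$, and $[\Sigma_s]$ does not change.
\end{proof}

\begin{proposition}\label{prop:compute}
Every diagram $\D$ has a realizing surface that is a Morse surface and satisfies $\D\in[\Sigma(\D)]$.
\end{proposition}

\begin{proof}
Realize $\D=(L,B)$ with the vertices just above level $2$ and the bands above them. Smooth it so that it is a model in a box around each disk, band and vertex, and take $w=\nabla h$. The floor is empty. The roof is empty after the maxima, consists of $B$ after the saddles, and then gains a local roof at each vertex. Nothing has to be pushed aside.

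The resulting diagram is $(L^-,B)$ with the local roof of a double point inserted at each vertex of $L$. In each local roof, slide the vertex over one of the two bands onto the adjacent strand, by an intersection/band slide. That band and its circle now form a cup, which we remove. Doing the same on the other side restores the vertex of $L$.
\end{proof}

For part (i) of the theorem, a \emph{Kirby move} on a diagram is performed away from $L\cup B$, and isotopies carry $L\cup B$ along. We use two standard facts. First, two handle decompositions of $X$ with one 0--handle are related by isotopies, handle slides, and births and deaths of cancelling pairs, with no further 0--handles \cite{Ce,La}. Second, every diffeomorphism of the boundary of $\natural^k(S^1\times B^3)$ extends over the interior \cite{LP}. With Theorem~\ref{thm:disks}, the second fact shows that a diagram drawn in a Kirby diagram determines the pair $(X,\Sigma)$ up to diffeomorphism.

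\begin{theorem}\label{thm:main}
Every surface in $X$ has a diagram with respect to $(h,\nabla h)$, unique up to singular band moves. Moreover:
\begin{enumerate}
\item Diagrams for $\Sigma$ and $\Sigma'$, possibly with respect to different Morse functions, are related by singular band moves and Kirby moves if and only if $(X,\Sigma)\cong(X,\Sigma')$.
\item Diagrams for $\Sigma$ and $\Sigma'$ with respect to the same $(h,\nabla h)$ are related by singular band moves if and only if $\Sigma$ and $\Sigma'$ are isotopic.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Lemma~\ref{lem:exist}. If $\D$ and $\D'$ have isotopic realizing surfaces, then Propositions~\ref{prop:invariant} and~\ref{prop:compute} give
\[
\D\in[\Sigma(\D)]=[\Sigma(\D')]\ni\D'.
\]
This proves uniqueness and one direction of (ii). The other direction is Lemma~\ref{lem:sound}.

For (i), consider one change of handle decomposition. An isotopy carries a diagram along and changes its surface by an isotopy. A move involving no 2--handle changes nothing between $M$ and $M'$. A slide of 2--handles alters the decomposition only near the flow lines through a graph in $M$, formed by the attaching circles and the guiding arc. A birth involving a 2--handle alters it only near one flow line, and a death is a birth read backwards. Any diagram can be isotoped off the guiding arc or the flow line, and it then describes the same surface before and after the move.

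In particular, Kirby moves on a diagram preserve the pair up to diffeomorphism, as do singular band moves. Conversely, given a diffeomorphism $(X,\Sigma)\to(X,\Sigma')$, pull back the second handle decomposition and diagram, so that $\Sigma'=\Sigma$. Connect the two decompositions by a sequence of the changes above, and for each change choose a diagram for $\Sigma$ that survives it. By (ii), consecutive choices are related by singular band moves.
\end{proof}

\end{document}
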